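\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\kr}{{\sf k}}
\newcommand{\M}{{\sf M}}
\newcommand{\K}{{\sf K}}
\newcommand{\F}{{\sf F}}
\newcommand{\LR}{{\sf LR}}
\newcommand{\RC}{{\sf RC}}
\newcommand{\can}{{\sf C}}
\newcommand{\bg}{{\boldsymbol\gamma}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\dom}{\succcurlyeq}
\newcommand{\step}[1]{\bigskip\noindent{\em #1}}

\title{\bf A three-tableau RSK correspondence\\ and Kronecker products}
\author{Claude}
\date{Autonomous unpublished manuscript}

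\begin{document}
\maketitle

\begin{abstract}
Avella-Alaminos and Vallejo extended the RSK correspondence to 3-dimensional
matrices by attaching a tableau to two of the three directions.
We construct the third tableau for all matrices of size $p\times q\times 2$,
integer or binary.
The resulting map is computable in polynomial time, and the cardinalities of
its fibres are Kronecker coefficients.
For matrices with more levels we obtain one new tableau for each pair of levels.
As a consequence we describe by matrices a family of Kronecker coefficients
that contains both those coming from minimal matrices and the two-row
coefficients of Lauda and Panova.
By following the effect of transposition we also obtain a positive rule for
the multiplicity of every two-row character in the symmetric square and in the
alternating square of every irreducible character of the symmetric group.
\end{abstract}

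\section{Introduction}

Let $\alpha$, $\beta$, $\gamma$ be partitions of $n$, and let $\chi^\alpha$,
$\chi^\beta$, $\chi^\gamma$ be the irreducible characters of the symmetric
group ${\sf S}_n$ that they label.
No positive combinatorial rule is known for the general Kronecker coefficient
\[
\kr(\alpha,\beta,\gamma):=\langle\chi^\alpha\otimes\chi^\beta,\chi^\gamma\rangle .
\]
One approach to it goes through 3-dimensional matrices.
By a formula of Snapper~\cite{sna}, there are as many matrices with given plane
sums as triples of semistandard tableaux with given contents, provided that a
triple of shapes $\alpha$, $\beta$, $\gamma$ is counted
$\kr(\alpha,\beta,\gamma)$ times.
An explicit map from matrices to triples with these fibres would be a
3-dimensional RSK correspondence, and it would describe Kronecker coefficients.

This goal was set out by Avella-Alaminos and Vallejo~\cite{av}; a related
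program is proposed in~\cite{hw}.
Two of the three tableaux were constructed in~\cite{av}.
The remaining information is stored there in a pair of Littlewood-Richardson
multitableaux, and the number of such pairs is in general a sum of several
Kronecker coefficients.
When $\nu$ is minimal for $(\la,\mu)$ in the sense of discrete tomography,
the sum has only one term, and a description of $\kr(\alpha,\beta,\nu)$ by
minimal matrices follows.

Since then, rules valid for arbitrary $\alpha$ and $\beta$ have been found in
two cases.
Blasiak~\cite{bla} treated the case in which $\gamma$ is a hook.
Very recently Lauda and Panova~\cite{lp} treated the case in which $\gamma$ has
two rows.
They combine an identity of Kirillov~\cite[Thm.~6.6]{kir}, the fermionic formula
of Kirillov, Schilling and Shimozono~\cite{kss}, and the marked trees of Pak,
Panova and Swanson~\cite{pps}.
Their theorem is obtained from identities between generating functions, and it
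expresses $\kr(\alpha,\beta,\gamma)$ as a number of marked forests.

In this paper we construct the third tableau for matrices with two levels.
We give explicit bijections (Theorems~\ref{thm:rsk} and~\ref{thm:dual}) that send
an integer or binary matrix of size $p\times q\times2$ to a quadruple
$(Q,P,R,F)$.
Here $Q$ and $P$ are the tableaux of~\cite{av}, $R$ is a semistandard tableau
whose content is the third vector of plane sums, and $F$ lies in a set that
depends only on the three shapes.
For a matrix with any number of levels the bijections give one tableau $R_t$
for each pair of consecutive levels.
The correspondences of~\cite{av} are the special case in which every second
level is zero.

There are two applications.
The first (Theorem~\ref{thm:minimal}) extends the description of Kronecker
coefficients in~\cite{av}.
The columns of $\nu$ may now be grouped in pairs, and minimality is required
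only between different groups.
If no columns are paired we recover the theorem of~\cite{av}.
If there is a single pair, the hypothesis is empty and we recover the
coefficients of~\cite{lp}.
In between there are components that are not minimal and that are covered
neither by the hook rule nor by the two-row rule.

The second application (Theorem~\ref{thm:square}) splits Kronecker squares.
For every $\alpha$ and every two-row $\gamma$ we give positive rules for the
multiplicities of $\chi^\gamma$ in the symmetric square and in the alternating
square of $\chi^\alpha$.
The theorem of~\cite{lp} gives only the sum of these two numbers.
Much less is known about them than about their sum
(see~\cite{bb}), and to our knowledge no such rule was available.

Our construction owes much to earlier work.
The forests that we use are, up to presentation, those of~\cite{lp,pps}, and the
fact that they count two-row Kronecker coefficients is the theorem of~\cite{lp}.
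Our path from multitableaux to rigged configurations is a bijective form of
Kirillov's identity.
It encodes a pair of tableaux as one rectangular tableau, as in Kwon's
work~\cite{kwon}, and then applies the bijection of~\cite{kss}.
What is new is the correspondence for matrices, its behaviour under
transposition, and the two applications.
We do not obtain a single third tableau for three or more levels; that would
require a rule for Kronecker coefficients with three or more rows.

The paper is organized as follows.
Section~\ref{sec:char} contains the character identities to be realized and the
results we need from~\cite{av}.
In Section~\ref{sec:forests} we define the sets of forests.
The main theorems are stated and proved in Section~\ref{sec:main}, and
illustrated in Section~\ref{sec:examples}.
Sections~\ref{sec:minimal} and~\ref{sec:squares} contain the two applications.

\section{Matrices, multitableaux and characters}\label{sec:char}

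We follow the notation of~\cite{av}, and refer to~\cite{ful} for tableaux and
their product.
Compositions may have zero parts, $[m]=\{1,\dots,m\}$, $\alpha'$ is the conjugate
of $\alpha$, and $\dom$ is the dominance order.
The set of semistandard tableaux of shape $\alpha$ and content $\la$ is
$\K_{\alpha\la}$, its cardinality is $K_{\alpha\la}$, and $\can(\alpha)$ is the only
element of $\K_{\alpha\alpha}$.
The permutation character of the Young subgroup ${\sf S}_\nu$ is
$\phi^\nu=\sum_\gamma K_{\gamma\nu}\chi^\gamma$.

Let $\la$, $\mu$, $\nu$ be compositions of $n$ with $p$, $q$, $r$ parts.
We write $\M(\la,\mu,\nu)$ for the set of $p\times q\times r$ matrices $(a_{ijk})$
of nonnegative integers with plane sums $\la$, $\mu$, $\nu$, and
$\M^*(\la,\mu,\nu)$ for the subset of binary matrices.
The {\bf levels} of a matrix are obtained by fixing $k$.
Snapper's formulas (see~\cite[\S2]{av}) are
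\begin{align}
|\M(\la,\mu,\nu)|&=\sum_{\alpha,\beta,\gamma}
K_{\alpha\la}K_{\beta\mu}K_{\gamma\nu}\,\kr(\alpha,\beta,\gamma),\label{eq:sna}\\
|\M^*(\la,\mu,\nu)|&=\sum_{\alpha,\beta,\gamma}
K_{\alpha\la}K_{\beta\mu}K_{\gamma\nu}\,\kr(\alpha,\beta',\gamma).\label{eq:snad}
\end{align}
Recall that $\kr(\alpha,\beta',\gamma)=\kr(\alpha,\beta,\gamma')$.

A {\bf multitableau} of shape $\alpha$ and type $\nu$ is a sequence
$T=(T_1,\dots,T_r)$ of Littlewood-Richardson tableaux of shapes
$\alpha(k)/\alpha(k-1)$ and sizes $\nu_k$, where
$\emptyset=\alpha(0)\subseteq\dots\subseteq\alpha(r)=\alpha$.
Its {\bf content} is the sequence $(\rho(1),\dots,\rho(r))$ of the contents of the
$T_k$.
The number of multitableaux of shape $\alpha$ with this content is the
multiplicity of $\chi^{\rho(1)}\times\dots\times\chi^{\rho(r)}$ in the
restriction of $\chi^\alpha$ to ${\sf S}_\nu$.
Let $\LR(\alpha,\beta;\nu)$ be the set of pairs $(T,S)$ of multitableaux of shapes
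$\alpha$, $\beta$ and type $\nu$ with equal contents.
Let $\LR^*(\alpha,\beta;\nu)$ be the set of pairs with termwise conjugate contents.
By Frobenius reciprocity,
\begin{equation}\label{eq:lr}
|\LR(\alpha,\beta;\nu)|=\sum_\gamma K_{\gamma\nu}\,\kr(\alpha,\beta,\gamma).
\end{equation}

We use three known bijections.
\begin{enumerate}
\item[(A)] Thomas' bijection (\cite{tho}, \cite[Thm.~4.3 and \S5]{av}) sends
$r$-tuples $(P_1,\dots,P_r)$ of semistandard tableaux to pairs $(P,S)$.
Here $P=P_r\cdots P_1$, and $S$ is a multitableau of the shape of $P$ whose content
is the sequence of shapes of the $P_k$.

\item[(B)] Applying the RSK correspondence, or its dual, to each level, and then
(A) twice, gives bijections \cite[Thms.~4.1, 4.2]{av}
\begin{align*}
\M(\la,\mu,\nu)&\longrightarrow\coprod_{\alpha,\beta}
\K_{\alpha\la}\times\K_{\beta\mu}\times\LR(\alpha,\beta;\nu),\\
\M^*(\la,\mu,\nu)&\longrightarrow\coprod_{\alpha,\beta}
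\K_{\alpha\la}\times\K_{\beta\mu}\times\LR^*(\alpha,\beta;\nu).
\end{align*}
We denote the first two components of the image of $A$ by $Q(A)$ and $P(A)$.

\item[(C)] There is an explicit bijection between Littlewood-Richardson tableaux
of shape $\beta/\sigma$ and content $\rho$ and those of shape $\beta'/\sigma'$ and
content $\rho'$~\cite{hs}.
Applied to each term, it conjugates the shape and the content of a multitableau.
\end{enumerate}

Suppose now that $r=2s$; this can always be arranged by inserting zero levels.
Put $\nu[t]=(\nu_{2t-1},\nu_{2t})$ for $t\in[s]$.
A {\bf two-row sequence} is a sequence $\bg=(\gamma(1),\dots,\gamma(s))$ of
partitions, each with at most two parts, of total size $n$.
Let $\chi^\bg$ be the character of ${\sf S}_n$ induced from
$\chi^{\gamma(1)}\times\dots\times\chi^{\gamma(s)}$, and let
$\K_{\bg\nu}=\prod_t\K_{\gamma(t)\nu[t]}$.
Young's rule, applied to each pair of levels, gives
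$\phi^\nu=\sum_\bg|\K_{\bg\nu}|\,\chi^\bg$.
Therefore
\begin{equation}\label{eq:pairs}
|\M(\la,\mu,\nu)|=\sum_{\alpha,\beta,\bg}
K_{\alpha\la}K_{\beta\mu}\,|\K_{\bg\nu}|\,
\langle\chi^\alpha\otimes\chi^\beta,\chi^\bg\rangle ,
\end{equation}
and the same holds for $\M^*$ with $\chi^{\beta'}$ in place of $\chi^\beta$.
These are the identities that we realize.
For $s=1$ they are~(\ref{eq:sna}) and~(\ref{eq:snad}).

\section{Configurations and marked forests}\label{sec:forests}

A {\bf graded set} is a finite set with an integer weight attached to each
element.
We write $\cong$ for an explicit bijection that preserves weights.
Weights are added in a Cartesian product, and also in the set $S^m(X)$ of
multisets of size $m$ of elements of $X$.
The {\bf chain} $C_d$ is the set $\{d,d-2,\dots,-d\}$, in which each element is its
own weight.
Put
\[
I(d,e)=\{|d-e|,\ |d-e|+2,\ \dots,\ d+e\}.
\]
The following form of the Clebsch-Gordan rule is well known.

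\begin{lemma}\label{lem:cg}
$C_d\times C_e\cong\coprod_{f\in I(d,e)}C_f$.
\end{lemma}

\begin{proof}
Send $(d-2i,e-2j)$ to the element $d+e-2i-2j$ of $C_{d+e-2c}$, where
$c=\min(i,e-j)$.
For fixed $c$ with $0\le c\le\min(d,e)$, the pairs $(i,j)$ form the lattice path
from $(c,0)$ to $(c,e-c)$ to $(d,e-c)$.
Along it $i+j$ takes each value from $c$ to $d+e-c$ once.
\end{proof}

For a partition $\eta$ let $m_j(\eta)$ be the number of its parts equal to $j$, and
let $E_j(\eta)=\sum_i\min(j,\eta_i)$.
Let $\alpha$, $\beta$ be partitions of $n$ and let $r\ge1$.
Consider families $\kappa=(\kappa^a)_{a\in\mathbb Z}$ of partitions with
\begin{equation}\label{eq:sizes}
|\kappa^{-a}|=\sum_{i>a}\alpha_i,\qquad |\kappa^a|=\sum_{i>a}\beta_i\qquad(a\ge0).
\end{equation}
Put $m_{aj}=m_j(\kappa^a)$, and call $(a,j)$ {\bf occupied} if $m_{aj}>0$.
The {\bf vacancy numbers} are
\begin{equation}\label{eq:vac}
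v_{aj}=(r+1)\,j\,\delta_{a0}+E_j(\kappa^{a-1})-2E_j(\kappa^a)+E_j(\kappa^{a+1}).
\end{equation}
We call $\kappa$ an {\bf $\boldsymbol r$-configuration} for $(\alpha,\beta)$ if
$v_{aj}\ge0$ for every occupied $(a,j)$.
The graded set of {\bf rigged configurations} is
\[
\RC_r(\alpha,\beta)=\coprod_\kappa\ \prod_{(a,j)\text{ occupied}}
S^{m_{aj}}(C_{v_{aj}}),
\]
where $\kappa$ runs over the $r$-configurations.
{\bf Reflection} exchanges the indices $a$ and $-a$.
It takes configurations and rigged configurations for $(\alpha,\beta)$ to those
for $(\beta,\alpha)$.

Next we recall the trees of~\cite{pps}.
Let $m\ge1$ and $d\ge0$.
A {\bf tree of type} $(1,d)$ is a single leaf with label $d$.
For $m\ge2$, a tree of type $(m,d)$ has a root labelled by a partition $\eta$ of $m$
such that
\[
v_j:=(d+2)j-2E_j(\eta)\ge0\quad\text{for every part $j$ of $\eta$}.
\]
For each distinct part $j$, in increasing order, the root carries one subtree of
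type $(m_j(\eta),v_j)$.
The recursion ends, because $m_j(\eta)<m$ unless $\eta=(1^m)$, and in that case
$v_1=d-2(m-1)<d$.

A {\bf marked forest} on a list of types consists of one tree of each type in the
list and of a sequence $0=f_0,f_1,\dots,f_l$ with $f_i\in I(f_{i-1},c_i)$.
Here $c_1,\dots,c_l$ are the labels of all the leaves, from left to right.
The {\bf value} of the forest $F$ is $\val F=f_l$.
The empty list has one marked forest, of value $0$.

A 2-configuration $\kappa$ determines three lists of types $(m_{aj},v_{aj})$, given
by the occupied pairs with $a<0$, with $a=0$ and with $a>0$.
Each list is ordered lexicographically by $(|a|,j)$.
For a partition $\gamma$ of $n$ with at most two parts, let $\F(\alpha,\beta,\gamma)$
be the set of all quintuples $(\kappa,F^-,F^0,F^+,e)$ such that $\kappa$ is a
2-configuration for $(\alpha,\beta)$, the $F$'s are marked forests on its three
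lists, and
\[
e\in I(\val F^-,\val F^+),\qquad \gamma_1-\gamma_2\in I(e,\val F^0).
\]
The outer forests are coupled first so that the definition is compatible with
reflection.
This will matter in Section~\ref{sec:squares}.

Finally, let $\bg$ be a two-row sequence.
We define $\F(\alpha,\beta;\bg)$ as the set of all $(T,S,F_1,\dots,F_s)$ such that
$T$ and $S$ are multitableaux of shapes $\alpha$ and $\beta$ and type
$(|\gamma(1)|,\dots,|\gamma(s)|)$, and
\[
F_t\in\F(\rho(t),\sigma(t),\gamma(t))\qquad(t\in[s]),
\]
where $(\rho(t))$ and $(\sigma(t))$ are the contents of $T$ and $S$.
For $s=1$ the multitableaux are forced, and this set is
$\F(\alpha,\beta,\gamma(1))$.

\section{The correspondences}\label{sec:main}

Let $\la$, $\mu$, $\nu$ be compositions of $n$ with $p$, $q$, $2s$ parts.
The main results are the following.

\begin{theorem}\label{thm:rsk}
There is an explicit bijection
\[
\M(\la,\mu,\nu)\longrightarrow\coprod_{\alpha,\beta,\bg}
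\K_{\alpha\la}\times\K_{\beta\mu}\times\K_{\bg\nu}\times\F(\alpha,\beta;\bg)
\]
whose first two components are $Q(A)$ and $P(A)$.
It and its inverse are computable in time polynomial in $n$, $p$, $q$, $s$.
Moreover
\begin{equation}\label{eq:card}
|\F(\alpha,\beta;\bg)|=\langle\chi^\alpha\otimes\chi^\beta,\chi^\bg\rangle .
\end{equation}
In particular, for $s=1$, every triple of tableaux of shapes $\alpha$, $\beta$,
$\gamma$ and contents $\la$, $\mu$, $\nu$ comes from exactly
$\kr(\alpha,\beta,\gamma)$ matrices.
\end{theorem}

\begin{theorem}\label{thm:dual}
There is an explicit bijection
\[
\M^*(\la,\mu,\nu)\longrightarrow\coprod_{\alpha,\beta,\bg}
\K_{\alpha\la}\times\K_{\beta\mu}\times\K_{\bg\nu}\times\F(\alpha,\beta';\bg)
\]
whose first two components are $Q(A)$ and $P(A)$.
It and its inverse are computable in time polynomial in $n$, $p$, $q$, $s$.
\end{theorem}

We denote the third component by $(R_1(A),\dots,R_s(A))$.
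Both theorems are obtained by composing (B) with four further bijections.
The first two turn pairs of multitableaux into rigged configurations, for any
number $r$ of levels.
The third cuts the set of rigged configurations into chains, and it uses the first
two recursively.
The fourth puts the pairs of levels together.

\medskip
We need some standard facts on crystals of type $A$; see~\cite{bs}.
The operator $e_i$ acts on a sequence $b_N\otimes\dots\otimes b_1$ of tableaux by
the bracketing rule on the concatenation of their row words.
Let $\varepsilon_i$ and $\varphi_i$ be the numbers of times that $e_i$ and its
partial inverse can be applied.
Then $\varphi_i-\varepsilon_i$ is the number of entries $i$ minus the number of
entries $i+1$, and
\begin{equation}\label{eq:tensor}
e_i(b\otimes b')=
\begin{cases}
e_ib\otimes b'&\text{if }\varepsilon_i(b)>\varphi_i(b'),\\
b\otimes e_ib'&\text{otherwise.}
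\end{cases}
\end{equation}
An element is {\bf highest} if all the $e_i$ annihilate it.
By~(\ref{eq:tensor}), $b\otimes b'$ is highest if and only if $b'$ is highest and
$\varepsilon_i(b)\le\varphi_i(b')$ for all $i$.
The operators commute with the product of tableaux.
Hence they preserve the shape of $b_N\cdots b_1$, and a sequence is highest if and
only if its product has the form $\can(\Lambda)$.
The tableaux of shape $\rho$ with entries in $[g]$ form a connected crystal.
It is determined, up to a unique isomorphism, by the differences
$\rho_i-\rho_{i+1}$, $1\le i<g$.
Renaming each $e_i$ as $e_{g-i}$ gives the crystal with the reversed list of
differences.

Let $g$, $h$, $L$, $N$ be positive integers, and let $B$ be the set of semistandard
tableaux of shape $(L^g)$ with entries in $[g+h]$.
Its highest element is $u=\can(L^g)$.
If $g=h$, there is a unique involution $b\mapsto b^\vee$ of $B$ with
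$e_i(b^\vee)=(e_{2g-i}b)^\vee$; we apply it to sequences factor by factor.
For $b,b'\in B$ let $H(b,b')$ be the number of boxes of $b\cdot b'$ below row $g$.
The {\bf energy} of a sequence is
\[
D(b_N\otimes\dots\otimes b_1)=\sum_{i=1}^{N-1}i\,H(b_{i+1},b_i).
\]
For partitions $\eta$, $\theta$ put
$(\eta\,|\,\theta)=\sum_{i,j}\min(\eta_i,\theta_j)$.
Part~(1) of the next theorem is the main result of~\cite{kss}, and part~(2)
is~\cite[Thm.~5.7]{oss}.
We state both for equal rectangles, in the form given in~\cite[\S\S3--4]{sch}.

\begin{theorem}\label{thm:kss}
Let $\Lambda$ be a partition of $NLg$ with at most $g+h$ parts.
Consider the pairs $(\eta,J)$ in which $\eta=(\eta^1,\dots,\eta^{g+h-1})$ is a
sequence of partitions with
\[
|\eta^c|=\sum_{i>c}\Lambda_i-NL\max(g-c,0),
\]
and $J$ gives, for each $c$ and each distinct part $j$ of $\eta^c$, a multiset of
$m_j(\eta^c)$ integers $x$ with
\[
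0\le x\le N\min(j,L)\,\delta_{cg}+E_j(\eta^{c-1})-2E_j(\eta^c)+E_j(\eta^{c+1}).
\]
Here $\eta^0=\eta^{g+h}=\emptyset$.
Let $|J|$ be the sum of all these integers, and put
\[
\cc(\eta,J)=\sum_c\bigl((\eta^c\,|\,\eta^c)-(\eta^c\,|\,\eta^{c+1})\bigr)+|J| .
\]

(1) There is an explicit bijection $\Phi$ from the highest elements of
$B^{\otimes N}$ of content $\Lambda$ to these pairs, and $\cc(\Phi(b))=D(b)$.

(2) If $g=h$, then $\Phi(b^\vee)$ is obtained from $\Phi(b)$ by reversing the order
of the partitions, together with their multisets.
\end{theorem}

From now until the end of the second bijection, $\alpha$ and $\beta$ are partitions
of $n\ge1$, $r\ge1$ is arbitrary, and
\[
g=\ell(\alpha),\qquad h=\ell(\beta),\qquad L=2n,\qquad N=r+1 .
\]
The {\bf degree} $\deg b$ of $b\in B$ is the number of its entries greater than $g$.

\begin{lemma}\label{lem:rect}
There is a bijection $(Q,P)\mapsto b(Q,P)$ onto $B$ from the set of pairs of
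semistandard tableaux of a common shape $\rho$, with $\rho_1\le L$ and with entries
in $[g]$ and $[h]$ respectively.
It has these properties.

(1) For $1\le i<g$ the operator $e_{g-i}$ acts as $e_i$ on $Q$.
For $1\le j<h$ the operator $e_{g+j}$ acts as $e_j$ on $P$.

(2) If $Q$ has content $x$ and $P$ has content $y$, then $b(Q,P)$ has $L-x_i$
entries equal to $g+1-i$ and $y_j$ entries equal to $g+j$.
In particular $\deg b(Q,P)=|\rho|$.

(3) If $g=h$, then $b(Q,P)^\vee=b(P,Q)$.
\end{lemma}

\begin{proof}
The entries greater than $g$ of an element of $B$ fill the diagram of a partition
$\rho$, rotated by a half turn.
The other entries form a tableau of shape $\bar\rho=(L-\rho_g,\dots,L-\rho_1)$.
The two fillings can be chosen independently.
Subtract $g$ from the entries of the first and rectify it; call the result $P$.
This is a crystal isomorphism onto the tableaux of shape $\rho$.
Since $\bar\rho_{g-i}-\bar\rho_{g-i+1}=\rho_i-\rho_{i+1}$, there is a unique
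bijection from the tableaux of shape $\bar\rho$ to those of shape $\rho$, both with
entries in $[g]$, that turns $e_{g-i}$ into $e_i$.
Let $Q$ be the image of the second filling.
This gives the bijection and~(1).
Property~(2) holds for $Q=P=\can(\rho)$ and is preserved by the operators in~(1).

Suppose $g=h$.
The degree of $b$ is the number of times that $e_g$ is used in raising $b$ to $u$,
so $\vee$ preserves degrees.
It exchanges $e_{g-i}$ and $e_{g+i}$.
Hence it sends $b(\can(\rho),\can(\rho))$ to an element
$b(\can(\sigma),\can(\sigma))$, where $\sigma$ has the same size and the same
differences as $\rho$.
Thus $\sigma=\rho$, and (3) follows from~(1) by connectedness.
\end{proof}

\begin{lemma}\label{lem:energy}
If $b,b'\in B$ and $\deg b+\deg b'\le n$, then $H(b,b')=\deg b$.
\end{lemma}

\begin{proof}
All $L$ entries in row $g$ of $b'$ are at least $g$.
So $b'$ has at least $L-\deg b'$ entries equal to $g$, and at most $\deg b'$ entries
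equal to $g+1$.
Therefore
\[
\varphi_g(b')\ge 2n-2\deg b'\ge\deg b\ge\varepsilon_g(b),
\]
and $e_g$ acts on the right factor of $b\otimes b'$.
The other operators do not change degrees.
Thus every $e_i$ preserves the hypothesis, the degree of the left factor, and the
value of $H$.
We may then assume that $b\otimes b'$ is highest.
In that case $b'=u$ and the shape of $b\cdot u$ equals its content.
So the number of its boxes below row $g$ is the number of its entries greater than
$g$, which is $\deg b$.
\end{proof}

\step{First bijection.}
Let $\LR_r(\alpha,\beta)$ be the disjoint union of the sets $\LR(\alpha,\beta;\nu)$
over all compositions $\nu$ of $n$ with $r$ parts.
There is a bijection from $\LR_r(\alpha,\beta)$ to the set of highest elements of
$B^{\otimes N}$ of content
\[
\Lambda=(NL-\alpha_g,\dots,NL-\alpha_1,\beta_1,\dots,\beta_h).
\]
It sends pairs of type $\nu$ to elements of energy $\sum_k k\nu_k$.

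\medskip
To construct it, apply the inverse of (A) to $(\can(\alpha),T)$ and to
$(\can(\beta),S)$.
This identifies the pairs $(T,S)\in\LR_r(\alpha,\beta)$ with the pairs of
$r$-tuples $(Q_k)$, $(P_k)$ such that $Q_k$ and $P_k$ have the same shape for
every $k$, and
\begin{equation}\label{eq:highest}
Q_r\cdots Q_1=\can(\alpha),\qquad P_r\cdots P_1=\can(\beta).
\end{equation}
The size of $Q_k$ is $\nu_k$.
We send $(T,S)$ to
\begin{equation}\label{eq:path}
b(Q_r,P_r)\otimes\dots\otimes b(Q_1,P_1)\otimes u .
\end{equation}

The last factor of any highest element of $B^{\otimes N}$ is $u$.
So, by Lemma~\ref{lem:rect}, such an element can be written in the
form~(\ref{eq:path}) in exactly one way.
An element~(\ref{eq:path}) has content $\Lambda$ if and only if the $Q_k$ have total
content $\alpha$ and the $P_k$ have total content $\beta$.
Suppose that this is so, and write the element as $b\otimes u$.
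Since $b$ has at most $n$ entries equal to $g+1$, the condition
$\varepsilon_g(b)\le\varphi_g(u)=L$ always holds.
For $i\ne g$ we have $\varphi_i(u)=0$.
Hence $b\otimes u$ is highest if and only if $\varepsilon_i(b)=0$ for all $i\ne g$.
By Lemma~\ref{lem:rect}(1) this says that $Q_r\otimes\dots\otimes Q_1$ and
$P_r\otimes\dots\otimes P_1$ are highest, which is~(\ref{eq:highest}).
So the map is a bijection.
By Lemma~\ref{lem:energy}, the $k$-th term of the energy of~(\ref{eq:path}) is
$k\deg b(Q_k,P_k)=k\nu_k$.

\step{Second bijection.}
Give a pair of type $\nu$ the weight $\sum_k(r+1-2k)\nu_k$.
Then
\begin{equation}\label{eq:second}
\LR_r(\alpha,\beta)\cong\RC_r(\alpha,\beta).
\end{equation}
If $\alpha=\beta$, the exchange $(T,S)\mapsto(S,T)$ corresponds to reflection.

\medskip
Apply $\Phi$ to~(\ref{eq:path}) and put $\kappa^a=\eta^{g+a}$.
For our $\Lambda$ the size conditions of Theorem~\ref{thm:kss}
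become~(\ref{eq:sizes}).
All parts are at most $n\le L$, so the upper bounds in that theorem are the vacancy
numbers~(\ref{eq:vac}).
Replace each integer $x$ of $J$ that belongs to $(a,j)$ by the element $v_{aj}-2x$
of $C_{v_{aj}}$.
This is a bijection onto $\RC_r(\alpha,\beta)$.

It remains to compare weights.
Since $\sum_jm_j(\eta)E_j(\theta)=(\eta\,|\,\theta)$ and $|\kappa^0|=n$, we have
\[
\sum_{a,j}m_{aj}v_{aj}
=Nn-2\sum_a\bigl((\kappa^a\,|\,\kappa^a)-(\kappa^a\,|\,\kappa^{a+1})\bigr).
\]
So the weight of the image is
\[
\sum_{a,j}m_{aj}v_{aj}-2|J|=Nn-2\cc(\eta,J)=Nn-2\sum_kk\nu_k=\sum_k(r+1-2k)\nu_k .
\]
If $\alpha=\beta$, exchanging $T$ and $S$ exchanges each $Q_k$ with $P_k$.
By Lemma~\ref{lem:rect}(3) this applies $\vee$ to~(\ref{eq:path}), and by
Theorem~\ref{thm:kss}(2) it reflects the rigged configuration.
For $n=0$ both sides of~(\ref{eq:second}) have one element and there is nothing to
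prove.

\step{Third bijection.}
Let $\nu=(\nu_1,\nu_2)$ be a composition of $n$.
There is a bijection
\begin{equation}\label{eq:third}
\LR(\alpha,\beta;\nu)\longrightarrow
\coprod_\gamma\K_{\gamma\nu}\times\F(\alpha,\beta,\gamma),
\end{equation}
where $\gamma$ runs over the partitions of $n$ with at most two parts.

\medskip
We first use~(\ref{eq:second}) with both partitions equal to $(m)$ and with $r=d+1$.
Each set $\LR((m),(m);\nu)$ has one element.
Identify it with the multiset in which $d+2-2k$ occurs $\nu_k$ times.
Then $\LR_{d+1}((m),(m))$ is the graded set $S^m(C_d)$.
A configuration has only one nonempty partition $\eta=\kappa^0$, and we get
\begin{equation}\label{eq:koh}
S^m(C_d)\cong\coprod_\eta\ \prod_{j:\,m_j(\eta)>0}
S^{m_j(\eta)}\bigl(C_{(d+2)j-2E_j(\eta)}\bigr),
\end{equation}
where $\eta$ runs over the root labels allowed in a tree of type $(m,d)$.
This is O'Hara's decomposition~\cite{oh}; its relation with rigged configurations
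is due to Kirillov (see~\cite[\S1]{kir}).

Apply~(\ref{eq:koh}) to each factor with $m\ge2$, and repeat until only factors
$S^1(C_c)=C_c$ remain.
This writes $S^m(C_d)$ as a disjoint union, over the trees of type $(m,d)$, of the
products of the chains given by the leaves.
Now multiply the chains from left to right with Lemma~\ref{lem:cg}.
For any list of types $(m_i,d_i)$ we obtain
\begin{equation}\label{eq:forest}
\prod_iS^{m_i}(C_{d_i})\cong\coprod_FC_{\val F},
\end{equation}
where $F$ runs over the marked forests on the list.

Apply~(\ref{eq:forest}) to the three lists of each 2-configuration.
Then use Lemma~\ref{lem:cg} on $C_{\val F^-}\times C_{\val F^+}$, and once more on
$C_e\times C_{\val F^0}$.
Together with~(\ref{eq:second}), this decomposes $\LR_2(\alpha,\beta)$ into chains
$C_f$.
The weight of a pair of type $(\nu_1,\nu_2)$ is $\nu_1-\nu_2$.
So each $f$ that occurs satisfies $f\le n$ and $f\equiv n\pmod 2$, that is,
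$f=\gamma_1-\gamma_2$ for a unique partition $\gamma$ of $n$ with at most two parts.
Hence
\[
\LR_2(\alpha,\beta)\cong\coprod_\gamma C_{\gamma_1-\gamma_2}\times\F(\alpha,\beta,\gamma),
\]
where the elements of $\F(\alpha,\beta,\gamma)$ have weight $0$.
The chain $C_{\gamma_1-\gamma_2}$ contains $\nu_1-\nu_2$ exactly when
$\K_{\gamma\nu}$ is nonempty, and then $\K_{\gamma\nu}$ has one element.
Taking the elements of weight $\nu_1-\nu_2$ we get~(\ref{eq:third}).

Compare~(\ref{eq:third}) with~(\ref{eq:lr}).
Since the Kostka matrix is unitriangular, we recover the theorem of Lauda and
Panova:
\begin{equation}\label{eq:lp}
|\F(\alpha,\beta,\gamma)|=\kr(\alpha,\beta,\gamma).
\end{equation}

\step{Third dual bijection.}
Applying (C) to $S$ gives a bijection from $\LR^*(\alpha,\beta;\nu)$ to
$\LR(\alpha,\beta';\nu)$.
We follow it by~(\ref{eq:third}), with $\beta'$ in place of $\beta$.

\medskip
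Composing (B) with the third bijection, or with its dual, gives the
correspondences of Theorems~\ref{thm:rsk} and~\ref{thm:dual} for $s=1$.

\step{Fourth bijection.}
Let $s$ be arbitrary and let $A\in\M(\la,\mu,\nu)$.
Cut $A$ into $s$ matrices of size $p\times q\times2$, the $t$-th of them formed by
levels $2t-1$ and $2t$.
By the case $s=1$, the $t$-th matrix is equivalent to a quadruple
$(Q_t,P_t,R_t,F_t)$.
The conditions on the plane sums say that the $Q_t$ have total content $\la$, the
$P_t$ have total content $\mu$, and $R_t$ has content $\nu[t]$.
The only condition on $F_t$ is that it lie in the set $\F$ indexed by the shapes of
$Q_t$, $P_t$ and $R_t$.
Let (A) send $(Q_1,\dots,Q_s)$ to $(Q,T)$ and $(P_1,\dots,P_s)$ to $(P,S)$.
The contents of $T$ and $S$ record the shapes of the $Q_t$ and the $P_t$.
Therefore
\[
A\longmapsto\bigl(Q,\ P,\ (R_1,\dots,R_s),\ (T,S,F_1,\dots,F_s)\bigr)
\]
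is the bijection of Theorem~\ref{thm:rsk}.
Since the product of tableaux is associative, $Q=Q(A)$ and $P=P(A)$.
For Theorem~\ref{thm:dual} we use the binary case $s=1$ on each pair of levels, and
at the end we apply (C) to $S$.

To prove~(\ref{eq:card}), restrict $\chi^\alpha$ and $\chi^\beta$ to the Young
subgroup from which $\chi^\bg$ is induced.
By Frobenius reciprocity and the Littlewood-Richardson rule,
\[
\langle\chi^\alpha\otimes\chi^\beta,\chi^\bg\rangle
=\sum_{T,S}\prod_t\kr(\rho(t),\sigma(t),\gamma(t)),
\]
with $T$, $S$, $\rho(t)$, $\sigma(t)$ as in the definition of $\F(\alpha,\beta;\bg)$.
By~(\ref{eq:lp}) this is $|\F(\alpha,\beta;\bg)|$.

\medskip
It remains to bound the running time.
The maps (A), (B), (C) and the map of Lemma~\ref{lem:rect} use polynomially many
insertions, slides and crystal operators.
The algorithm for $\Phi$, or for its inverse, treats the $NLg$ entries one at a time,
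and for each entry it scans each partition at most once~\cite[\S4]{sch}.
So we only have to bound the recursion in~(\ref{eq:koh}).
For a 2-configuration, $\sum m_{aj}v_{aj}$ is the weight of an element of
$\LR_2(\alpha,\beta)$, so it is at most $n$.
At a vertex of type $(m,d)$ with label $\eta$ we have
\[
\sum_jm_j(\eta)v_j=(d+2)m-2(\eta\,|\,\eta)\le md,\qquad\sum_jm_j(\eta)\le m .
\]
Hence $m\le n$ and $d\le n$ at every vertex, and each tree has at most $n$ leaves.
The type decreases lexicographically along each branch, so the depth is at most
$n(n+1)$.
There are at most $2n^2$ occupied pairs, hence at most that many trees.
This completes the proof of Theorems~\ref{thm:rsk} and~\ref{thm:dual}.\qed

\begin{remark}
Suppose that every second level is zero.
Then each $\gamma(t)$ has at most one part and $R_t$ is forced.
The set $\F(\rho(t),\sigma(t),\gamma(t))$ has one element if $\rho(t)=\sigma(t)$, and
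is empty otherwise.
So Theorems~\ref{thm:rsk} and~\ref{thm:dual} reduce to the bijections~(B).
\end{remark}

\section{Two examples}\label{sec:examples}

\begin{example}
Let $A$ be the matrix with levels
\[
\begin{bmatrix}2&0\\0&0\end{bmatrix},\qquad\begin{bmatrix}0&0\\0&1\end{bmatrix}.
\]
Here $\la=\mu=\nu=(2,1)$ and $Q(A)=P(A)=\can(2,1)$.
We have $g=h=2$ and $L=6$, and the element~(\ref{eq:path}) is
\[
\begin{matrix}111112\\222224\end{matrix}\ \otimes\
\begin{matrix}111111\\222233\end{matrix}\ \otimes\
\begin{matrix}111111\\222222\end{matrix}\ .
\]
The map $\Phi$ gives $\kappa^{\pm1}=(1)$ and $\kappa^0=(2,1)$, with
$v_{\pm1,1}=0$, $v_{0,1}=1$ and $v_{0,2}=2$.
The integers attached to the parts $1$ and $2$ of $\kappa^0$ are $1$ and $0$.
So we obtain the element $(-1,2)$ of $C_1\times C_2$, which Lemma~\ref{lem:cg}
places in $C_1$.
Thus $R_1(A)=\can(2,1)$.
The only other matrix with the same $\nu$, $Q$ and $P$ has levels
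\[
\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad\begin{bmatrix}1&0\\0&0\end{bmatrix}.
\]
It corresponds to $(1,0)\in C_1\times C_2$, which lies in $C_3$, and its third
tableau is the row $112$.
\end{example}

\begin{example}\label{ex:stair}
Let $\alpha=\beta=(3,2,1)$.
There are two 2-configurations.
Both have $\kappa^{\pm2}=(1)$ and $\kappa^{\pm1}=(2,1)$.

In the first, $\kappa^0=(3,2,1)$.
The outer forests have value $0$, and the central forest has three leaves, with
labels $1$, $2$, $3$.
Its six markings have values $6,4,4,2,2,0$.

In the second, $\kappa^0=(2,2,2)$.
There is one central forest, of value $0$, and one forest on each side, of value $1$.
So $e$ is $2$ or $0$.

Therefore $\F(\alpha,\alpha,\gamma)$ has $1$, $2$, $3$, $2$ elements for
$\gamma=(6)$, $(5,1)$, $(4,2)$, $(3,3)$, respectively.
\end{example}

\section{Relative minimality and Kronecker products}\label{sec:minimal}

Let $\la$, $\mu$, $\nu$ be partitions of $n$.
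Consider the 2-dimensional matrices of nonnegative integers with row sums $\la$ and
column sums $\mu$, and sort the entries of each into a partition.
One says that $\nu$ is {\bf minimal for} $(\la,\mu)$ if it is minimal, in dominance
order, among the partitions so obtained.
Under this hypothesis Theorem~6.6 of~\cite{av} describes $\kr(\alpha,\beta,\nu)$ for
all $\alpha\dom\la$ and $\beta\dom\mu$.
In this section we weaken the hypothesis.

A {\bf splitting} of a partition $\tau$ is a two-row sequence $\bg$ of nonempty
partitions whose concatenation is $\tau$.
Its {\bf cuts} are the numbers $d_t=\ell(\gamma(1))+\dots+\ell(\gamma(t))$.
We say that a partition $\delta$ {\bf exceeds} $\bg$ if $\delta\dom\tau$ and
$\delta_1+\dots+\delta_d>\tau_1+\dots+\tau_d$ for some cut $d$.

\begin{lemma}\label{lem:split}
Let $\bg$ be a splitting of $\tau$.
Then $\chi^\tau$ has multiplicity $1$ in $\chi^\bg$, and the label of every other
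component of $\chi^\bg$ exceeds $\bg$.
Consequently, if no component of $\chi^\alpha\otimes\chi^\beta$ has a label that
exceeds $\bg$, then $\kr(\alpha,\beta,\tau)=|\F(\alpha,\beta;\bg)|$.
\end{lemma}

\begin{proof}
Let $\chi^\delta$ be a component of $\chi^\bg$.
Since $\chi^\bg$ is contained in $\phi^\tau$, we have $\delta\dom\tau$.
Suppose that $\delta$ does not exceed $\bg$, and take a multitableau of shape
$\delta$ and content $\bg$, with intermediate shapes $\delta(t)$.
The columns of its $t$-th term have length at most $\ell(\gamma(t))$, so $\delta(t)$
has at most $d_t$ rows.
The size of $\delta(t)$ is
$\tau_1+\dots+\tau_{d_t}=\delta_1+\dots+\delta_{d_t}$.
Hence $\delta(t)$ consists of the first $d_t$ rows of $\delta$.
Each $\delta(t)/\delta(t-1)$ is then a straight shape.
It has only one Littlewood-Richardson filling, and the content of that filling is
the shape itself.
So $\delta=\tau$ and the multitableau is unique.
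Conversely, these fillings do form a multitableau of shape $\tau$ and content $\bg$.
The last assertion follows from~(\ref{eq:card}).
\end{proof}

Let $\bg$ be a splitting of $\nu'$; it groups the columns of $\nu$ into single
columns and adjacent pairs.
We say that $\nu$ is {\bf $\bg$-minimal for} $(\la,\mu)$ if $\M^*(\la,\mu,\delta)$
is empty for every $\delta$ that exceeds $\bg$.
We apply Theorem~\ref{thm:dual} to $A\in\M^*(\la,\mu,\nu')$ after inserting a zero
level behind each level that forms a group by itself.

\begin{theorem}\label{thm:minimal}
Suppose that $\nu$ is $\bg$-minimal for $(\la,\mu)$.
Let $Q\in\K_{\alpha\la}$ and $P\in\K_{\beta\mu}$.
Then $\kr(\alpha,\beta,\nu)=|\F(\alpha,\beta';\bg)|$, and this is the number of
matrices $A\in\M^*(\la,\mu,\nu')$ such that
\[
Q(A)=Q,\qquad P(A)=P,\qquad R_t(A)=\can(\gamma(t))\quad\text{for all }t .
\]
\end{theorem}

\begin{proof}
Let $\delta$ exceed $\bg$.
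By~(\ref{eq:snad}),
\[
K_{\alpha\la}K_{\beta\mu}\,\kr(\alpha,\beta',\delta)\le|\M^*(\la,\mu,\delta)|=0,
\]
so $\kr(\alpha,\beta',\delta)=0$.
Lemma~\ref{lem:split} gives
$|\F(\alpha,\beta';\bg)|=\kr(\alpha,\beta',\nu')=\kr(\alpha,\beta,\nu)$.
By Theorem~\ref{thm:dual}, the matrices in the statement are in bijection with
$\F(\alpha,\beta';\bg)$.
\end{proof}

\begin{remark}\label{rem:minimal}
Suppose that $\nu$ is minimal for $(\la,\mu)$.
Then $\kr(\alpha,\beta,\theta)=0$ whenever $\alpha\dom\la$, $\beta\dom\mu$ and
$\theta\prec\nu$ (\cite{val}, \cite[Thm.~6.2]{av}).
By~(\ref{eq:snad}), $\M^*(\la,\mu,\delta)$ is empty for all $\delta\succ\nu'$, so
$\nu$ is $\bg$-minimal for every splitting $\bg$.
Moreover $\M^*(\la,\mu,\nu')$ is in bijection with the set of minimal matrices with
entries $\nu$~\cite[Prop.~6.3]{av}.
For the splitting into single columns the conditions on the $R_t$ always hold, and
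Theorem~\ref{thm:minimal} becomes the formula of~\cite[Thm.~6.6]{av}.

At the other extreme, suppose that $\nu$ has two columns and that $s=1$.
No partition exceeds $\bg$, and the theorem applies to all $\alpha$ and $\beta$.
As a statement about numbers, the first equality in Theorem~\ref{thm:minimal} can
also be deduced from~\cite{lp} and Lemma~\ref{lem:split}.
The description by matrices needs Theorem~\ref{thm:dual}.
\end{remark}

The hypothesis can be certified by a single matrix.
The criterion below is the notion of additivity from~\cite{flrs} with ties allowed;
compare also~\cite{man}.

\begin{prop}\label{prop:additive}
Let $\bg$ be a splitting of $\nu'$, let $r=\ell(\nu')$, and let
$A\in\M^*(\la,\mu,\nu')$.
Suppose that there are real numbers $x_i$, $y_j$ and $z_1\ge\dots\ge z_r$, with
$z_d>z_{d+1}$ for every cut $d<r$, such that
\[
a_{ijk}=1\ \text{ if }x_i+y_j+z_k>0,\qquad a_{ijk}=0\ \text{ if }x_i+y_j+z_k<0 .
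\]
Then $\nu$ is $\bg$-minimal for $(\la,\mu)$.
\end{prop}

\begin{proof}
Let $\delta\dom\nu'$, so that $\delta$ has at most $r$ parts, and let
$(c_{ijk})\in\M^*(\la,\mu,\delta)$.
Each product $(x_i+y_j+z_k)(a_{ijk}-c_{ijk})$ is nonnegative.
Their sum is
\[
\sum_kz_k(\nu'_k-\delta_k)=\sum_{d<r}(z_d-z_{d+1})\sum_{k\le d}(\nu'_k-\delta_k).
\]
No term of the outer sum on the right is positive, so all of them vanish.
Hence $\delta$ does not exceed $\bg$.
\end{proof}

\begin{example}
Let $\la=\mu=\nu'=(6,6,1,1)$, so that $\nu=(4,2^5)$, and let $\bg=((6,6),(1,1))$.
None of $\la$, $\mu$, $\nu$ is a hook or has two rows or two columns.
The matrix with levels
\[
\begin{bmatrix}1&1&1&0\\1&1&0&0\\1&0&0&0\\0&0&0&0\end{bmatrix},\quad
\begin{bmatrix}1&1&0&0\\1&1&0&1\\0&0&0&0\\0&1&0&0\end{bmatrix},\quad
\begin{bmatrix}1&0&0&0\\0&0&0&0\\0&0&0&0\\0&0&0&0\end{bmatrix},\quad
\begin{bmatrix}0&0&0&0\\0&1&0&0\\0&0&0&0\\0&0&0&0\end{bmatrix}
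\]
satisfies Proposition~\ref{prop:additive} with $x=y=(0,0,-1,-1)$ and $z=(1,1,0,0)$.
Moving the ones in positions $(2,4)$ and $(4,2)$ from the second level to the first
gives an element of $\M^*(\la,\mu,(8,4,1,1))$.
So $\nu$ is $\bg$-minimal but, by Remark~\ref{rem:minimal}, not minimal.
The set $\F(\la,\mu';\bg)$ has two elements.
One has $\rho(1)=\sigma(1)'=(6,4,1,1)$, and the central partition of $F_1$ is
$(4,2,2,2,1,1)$.
The other has $\rho(1)=\sigma(1)'=(5,5,1,1)$ and central partition $(3,3,2,2,2)$.
Thus $\kr(\la,\mu,\nu)=2$.
\end{example}

\section{Transposition and Kronecker squares}\label{sec:squares}

The square $\chi^\alpha\otimes\chi^\alpha$ is the sum of the characters
$\Sym^2\chi^\alpha$ and $\Alt^2\chi^\alpha$ of the symmetric and alternating
squares.
Their difference is the class function $\psi^\alpha(w)=\chi^\alpha(w^2)$.
For the outer square of a Schur function the analogous splitting was found by
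Carr\'e and Leclerc~\cite{cl}.
Transposing the levels of a matrix exchanges $T$ with $S$
in~(B)~\cite[Rem.~4.4]{av}, and the second bijection turns this exchange into
reflection.
We use this to split the sets $\F$.

Define $\iota\colon\F(\alpha,\beta,\gamma)\to\F(\beta,\alpha,\gamma)$ by
\[
\iota(\kappa,F^-,F^0,F^+,e)=(\bar\kappa,F^+,F^0,F^-,e),
\]
where $\bar\kappa$ is the reflection of $\kappa$.
For $\alpha=\beta$, an element is fixed exactly when $\bar\kappa=\kappa$ and
$F^-=F^+$.
In that case $e$ is even, and we give the element the {\bf sign}
\[
(-1)^{\val F^+-e/2}.
\]
On $\F(\alpha,\alpha;\bg)$ we define an involution by
\[
\iota(T,S,F_1,\dots,F_s)=(S,T,\iota F_1,\dots,\iota F_s).
\]
The sign of a fixed point is the product of the signs of the $F_t$.

\begin{theorem}\label{thm:square}
Let $\alpha$ be any partition of $n$ and let $\bg$ be a two-row sequence.
Suppose that $\iota$ has, on $\F(\alpha,\alpha;\bg)$, exactly $o$ orbits of size two,
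$o_+$ fixed points of sign $+1$ and $o_-$ fixed points of sign $-1$.
Then
\[
\langle\Sym^2\chi^\alpha,\chi^\bg\rangle=o+o_+,\qquad
\langle\Alt^2\chi^\alpha,\chi^\bg\rangle=o+o_- .
\]
For $s=1$ these are the multiplicities of an arbitrary two-row character.
More generally, they are the multiplicities of $\chi^\tau$ whenever $\bg$ is a
splitting of $\tau$ and no component of $\chi^\alpha\otimes\chi^\alpha$ has a label
that exceeds $\bg$.
\end{theorem}

\begin{proof}
By~(\ref{eq:card}) the sum of the two inner products is $2o+o_++o_-$.
So we have to show that
\begin{equation}\label{eq:signed}
\langle\psi^\alpha,\chi^\bg\rangle=o_+-o_- .
\end{equation}
Let $\eta$ be a composition of $n$.
If $w$ lies in ${\sf S}_\eta$, so does $w^2$.
Hence the restriction of $\psi^\alpha$ to ${\sf S}_\eta$ is
\begin{equation}\label{eq:restrict}
\sum_T\psi^{\rho(1)}\times\psi^{\rho(2)}\times\cdots,
\end{equation}
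where $T$ runs over the multitableaux of shape $\alpha$ and type $\eta$, and
$(\rho(t))$ is the content of $T$.

Suppose first that $s=1$.
Every irreducible representation of a symmetric group is real, so the inner product
of each $\psi^\rho$ with the trivial character is $1$.
By~(\ref{eq:restrict}), $\langle\psi^\alpha,\phi^\nu\rangle$ is the number of
multitableaux of shape $\alpha$ and type $\nu$.
This is the number of pairs in $\LR(\alpha,\alpha;\nu)$ fixed by the exchange of $T$
and $S$.
Write $c_d(z)=z^d+z^{d-2}+\dots+z^{-d}$.
By Young's rule, the weight generating function of the fixed pairs in
$\LR_2(\alpha,\alpha)$ is
\begin{equation}\label{eq:left}
\sum_{\nu_1+\nu_2=n}\langle\psi^\alpha,\phi^\nu\rangle\,z^{\nu_1-\nu_2}
=\sum_{\ell(\gamma)\le2}\langle\psi^\alpha,\chi^\gamma\rangle\,c_{\gamma_1-\gamma_2}(z).
\end{equation}

By the second bijection, this is also the generating function of the rigged
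configurations fixed by reflection.
Such an element consists of a 2-configuration with $\bar\kappa=\kappa$, arbitrary
multisets for $a=0$, and arbitrary multisets for $a>0$.
The latter are repeated at $-a$, so their weight counts twice.
By~(\ref{eq:forest}) the generating function is
\begin{equation}\label{eq:right}
\sum_{\kappa=\bar\kappa}\ \sum_{F^0,F^+}c_{\val F^+}(z^2)\,c_{\val F^0}(z).
\end{equation}
Now
\[
c_d(z^2)=\sum_{e\in I(d,d)}(-1)^{d-e/2}c_e(z).
\]
Indeed, for $0\le k\le d$ the coefficient of $z^{\pm2k}$ on the right is
$\sum_{i=0}^{d-k}(-1)^i$, which is $1$ if $d-k$ is even and $0$ otherwise.
Substitute this in~(\ref{eq:right}), and expand each product
$c_e(z)\,c_{\val F^0}(z)$ by Lemma~\ref{lem:cg}.
The coefficient of $c_{\gamma_1-\gamma_2}(z)$ is then the sum of the signs of the
fixed points of $\iota$ on $\F(\alpha,\alpha,\gamma)$.
The $c_d$ are linearly independent, so comparison with~(\ref{eq:left})
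proves~(\ref{eq:signed}) for $s=1$.

For general $s$, Frobenius reciprocity and~(\ref{eq:restrict}) give
\[
\langle\psi^\alpha,\chi^\bg\rangle
=\sum_T\prod_t\langle\psi^{\rho(t)},\chi^{\gamma(t)}\rangle .
\]
A fixed point in $\F(\alpha,\alpha;\bg)$ consists of a multitableau $T=S$ and one
fixed point in each $\F(\rho(t),\rho(t),\gamma(t))$.
So, by the case $s=1$, the right side is $o_+-o_-$.

The last assertion follows from Lemma~\ref{lem:split}, because every component of
$\Sym^2\chi^\alpha$ or of $\Alt^2\chi^\alpha$ is a component of
$\chi^\alpha\otimes\chi^\alpha$.
\end{proof}

\begin{example}
In Example~\ref{ex:stair} all eight elements are fixed by $\iota$.
Only one has sign $-1$, namely the one with $\kappa^0=(2,2,2)$ and $e=0$.
Thus the two-row part of $\Sym^2\chi^{(3,2,1)}$ is
\[
\chi^{(6)}+2\chi^{(5,1)}+3\chi^{(4,2)}+\chi^{(3,3)},
\]
and the two-row part of $\Alt^2\chi^{(3,2,1)}$ is $\chi^{(3,3)}$.
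\end{example}

\end{document}
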